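# Vertex decomposability of link complexes of subspace arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hultman proved that the link of a set of hyperplanes in a simplicial arrangement is shellable. We strengthen this to vertex decomposability for a class of ambient arrangements that contains all Coxeter arrangements, their restrictions, and all crystallographic arrangements. The result holds in every codimension, and it survives the deletion of the vertices on which a convex piecewise linear function is negative. In particular, the coloring complex and the unipolar complexes of every graph are vertex decomposable. For arbitrary simplicial arrangements we extend Hultman's theorem to every codimension.

## 1. Introduction

Let $\mathcal H$ be a simplicial arrangement of linear hyperplanes in a real vector space $V$ of dimension $n$, and let $\Delta_{\mathcal H}$ be its simplicial sphere. A *flat* is an intersection of members of $\mathcal H$; the space $V$ counts as a flat. An *embedded arrangement* is a nonempty set $\mathcal A$ of flats, none of which contains another. Its *link complex* $\Delta(\mathcal A)$, written $\Delta_{\mathcal A,\mathcal H}$ in [Hu], consists of the faces of $\Delta_{\mathcal H}$ that lie in some member of $\mathcal A$. If $\mathcal H$ is the braid arrangement and $\mathcal A$ is the arrangement of a graph, this is Steingrímsson's coloring complex [St].

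### Previous results

- Jonsson [Jo] proved that coloring complexes are constructible. Hultman [Hu, Theorem 4.2] proved that $\Delta(\mathcal A)$ is shellable whenever $\mathcal A$ consists of hyperplanes.
- Hersh and Swartz [HS] proved that the same complexes have convex ear decompositions. Hence they remain Cohen–Macaulay, of the same dimension, when any one vertex is deleted.
- Jonsson's unipolar subcomplexes of the coloring complex are constructible [Jo]. They are shellable when the distinguished graph vertex is adjacent to all the others [HS].
- In higher codimension, link complexes need not be Cohen–Macaulay [BDK]. Rundell [Ru] proved that the coloring complex of the complete $r$-uniform hypergraph on $m<2r$ vertices is shellable.
- Ehrenborg, Morel and Readdy [EMR] proved that the *weighted complex*, the subcomplex of $\Delta_{\mathcal H}$ lying in a closed half-space, is shellable under a dihedral angle condition satisfied by Coxeter arrangements.

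Vertex decomposability, introduced by Provan and Billera [PB], is strictly stronger than shellability, even for boundaries of simplicial polytopes [KK]. It is known for Coxeter complexes of types $A$ and $B$, since stellar subdivisions preserve it [PB]. It was recently proved for nested set complexes of matroids [CFL]. To my knowledge it has not been established for coloring complexes.

### New results

Call $\mathcal H$ **non-obtuse** if, for some inner product on $V$, any two distinct inward unit normals of any chamber have nonpositive inner product. Call $\mathcal H$ **tame** if it is a product of simplicial arrangements, each of which is non-obtuse or has rank at most three.

Finite Coxeter arrangements are non-obtuse, and so are their restrictions to flats (Lemma 5.1). Every irreducible crystallographic arrangement of rank greater than three is a restriction of a Weyl arrangement [CL]. Thus all crystallographic arrangements are tame.

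A function $\psi:V\to\mathbb R$ is **$\mathcal H$-convex** if it is convex and is linear on each chamber. For a subcomplex $\Gamma\subseteq\Delta_{\mathcal H}$, let $\Gamma[\psi]$ be its induced subcomplex on the vertices where $\psi\ge0$. In particular $\Gamma[0]=\Gamma$.

For $\mathcal B\subseteq\mathcal H$ and $0\le k\le\operatorname{rank}\mathcal B$, let $\mathcal B^{(k)}$ be the set of flats of $\mathcal B$ of codimension $k$.

**Theorem A.** *Let $\mathcal H$ be simplicial, let $\Delta=\Delta(\mathcal B^{(k)})$, and let $\psi$ be $\mathcal H$-convex. Then $\Delta[\psi]$ is pure of dimension $n-k-1$, and the following hold.*

1. *If $\mathcal H$ is tame, or if $n-k\le3$, then $\Delta[\psi]$ is vertex decomposable. In particular, $\Delta$ is vertex decomposable.*
2. *For every $\mathcal H$, the complex $\Delta$ is shellable and $\Delta[\psi]$ is Cohen–Macaulay over every field.*

Hultman's theorem is the shellability assertion for $k=1$. Theorem 6.2 extends part 1 to a larger class of subspace arrangements, including nonpure ones.

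**Corollary B.**

1. *The coloring complex and all unipolar complexes of every graph with at least one edge are vertex decomposable. So is the link complex of every nonempty signed-graphic arrangement in the Coxeter arrangement of type $B$.*
2. *In Theorem A, delete from $\Delta$ all vertices of any one face. The result is Cohen–Macaulay of the same dimension. Under the hypothesis of part 1, it is vertex decomposable.*
3. *All finite Coxeter complexes, and all their weighted complexes, are vertex decomposable.*

I do not prove vertex decomposability for every simplicial arrangement. Sections 3 and 4 need no tameness, and they reduce that question to the complexes $\Delta_{\mathcal H}[f]$ with $f$ a generic linear form. Tameness is used only for those complexes.

## 2. Conventions

Write $\Gamma-v$ for the deletion of a vertex $v$ from a complex $\Gamma$. The vertex is *shedding* if every facet of $\Gamma-v$ is a facet of $\Gamma$. A complex is *vertex decomposable* if it is a simplex, possibly $\{\varnothing\}$, or has a shedding vertex whose link and deletion are vertex decomposable. This property implies shellability and is preserved by links and joins; see [PB, BW].

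We represent each vertex of $\Delta_{\mathcal H}$ by a nonzero vector on its ray. We use the same symbol for a face and for the closed cone it spans. Facets of $\Delta_{\mathcal H}$ are called *chambers*. We allow $n=0$, when $\Delta_{\mathcal H}=\{\varnothing\}$. A linear form is *generic* if it vanishes at no vertex.

We use three standard facts.

**(F1)** No face has vertices strictly on both sides of a hyperplane of $\mathcal H$. The vertices of a chamber $C$ form a basis of $V$, and each form in the dual basis $(\alpha_{C,u})_{u\in C}$ has its kernel in $\mathcal H$.

**(F2)** For a flat $X$, the restriction $\mathcal H^X=\{H\cap X:H\in\mathcal H,\ X\not\subseteq H\}$ is simplicial, with complex $\Delta(\{X\})$. The facets of $\Delta(\mathcal A)$ are the chambers of the arrangements $\mathcal H^X$ for $X\in\mathcal A$.

**(F3)** For a vertex $v$, the localization $\mathcal H_v=\{H/\mathbb Rv:v\in H\in\mathcal H\}$ is simplicial in $V/\mathbb Rv$. The projection $u\mapsto\bar u$ identifies the link of $v$ in $\Delta_{\mathcal H}$ with $\Delta_{\mathcal H_v}$. If $v$ is a vertex of $\Delta(\mathcal A)$, it identifies the link of $v$ in $\Delta(\mathcal A)$ with $\Delta(\mathcal A_v)$, where
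$$\mathcal A_v=\{X/\mathbb Rv:v\in X\in\mathcal A\}.$$

If $\psi$ is $\mathcal H$-convex and the linear form $\ell_C$ agrees with $\psi$ on a chamber $C$, then $\ell_C\le\psi$ on all of $V$. The restriction of $\psi$ to a flat $X$ is $\mathcal H^X$-convex. Fix a defining form $\alpha_H$ for each $H\in\mathcal H$ and put
$$\varphi=\sum_{H\in\mathcal H}|\alpha_H|.$$
This function is $\mathcal H$-convex and positive on $V\setminus\{0\}$.

## 3. Links and purity

The first lemma rests on the convexity of vertex stars in a simplicial arrangement, a property exploited by Leung and Reiner [LR].

**Lemma 3.1.** *Let $\psi$ be $\mathcal H$-convex and let $v$ be a vertex with $\psi(v)\ge0$. There is an $\mathcal H_v$-convex function $\psi_v$ with $\psi_v(\bar u)=\psi(u)$ for every neighbor $u$ of $v$. Consequently, if $v$ is a vertex of $\Delta(\mathcal A)$, its link in $\Delta(\mathcal A)[\psi]$ is $\Delta(\mathcal A_v)[\psi_v]$.*

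*Proof.* For each chamber $C\ni v$, put
$$m_C=\ell_C-\psi(v)\,\alpha_{C,v}.$$
This linear form vanishes at $v$, so it descends to $V/\mathbb Rv$. If $u$ is a neighbor of $v$, then $\alpha_{C,v}(u)\ge0$ by (F1). Hence $m_C(u)\le\psi(u)$, with equality when $u\in C$.

Set $\psi_v=\max_{C\ni v}m_C$. This function is convex and has the required values. For chambers $C,C'$ containing $v$, we have $m_{C'}\le m_C$ at every vertex of $C$. So $\psi_v=m_C$ on the image of $C$. ∎

For linear $\psi$, the next lemma is closely related to Dong's theorem that bounded complexes of affine arrangements are pure [Do].

**Lemma 3.2.** *If $\psi$ is $\mathcal H$-convex, then every facet of $\Delta(\mathcal A)[\psi]$ is a facet of $\Delta(\mathcal A)$.*

*Proof.* By (F2), it suffices to show that each face $G$ of $\Delta_{\mathcal H}[\psi]$ lies in a chamber on which $\psi\ge0$. We induct on $n$, the case $n=0$ being trivial.

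For $n>0$, convexity gives $\psi(v)+\psi(-v)\ge0$ for each vertex $v$, so $\Delta_{\mathcal H}[\psi]$ has a vertex. We may therefore assume that $G$ contains a vertex $v$. By Lemma 3.1 and induction, $G\setminus\{v\}$ extends to a chamber of $\mathcal H_v$ on which $\psi_v\ge0$. Adding $v$ gives the required chamber. ∎

**Lemma 3.3.** *If $n>0$ and $f$ is a generic linear form, then $\Delta_{\mathcal H}[f]$ is contractible.*

*Proof.* Expand $x\in V$ in the vertices of the smallest face containing it. Write $x=x_++x_-$, collecting the terms according to the sign of $f$ at the vertex. The maps $x\mapsto x_++sx_-$, with $s$ decreasing from $1$ to $0$, retract the half-space $\{f>0\}$ by deformation onto the union of the cones of $\Delta_{\mathcal H}[f]$ with the origin removed. That space is homotopy equivalent to $\Delta_{\mathcal H}[f]$. ∎

## 4. Two sweeps

Fix an embedded arrangement $\mathcal A$. For subcomplexes of $\Delta(\mathcal A)$, write $\Gamma\rightsquigarrow\Gamma'$ if $\Gamma'$ is obtained from $\Gamma$ by a possibly empty sequence of vertex deletions such that, at the time of its deletion, each vertex $v$

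- is a shedding vertex, and
- has link $\Delta(\mathcal A_v)[\theta]$ for some $\mathcal H_v$-convex function $\theta$.

A vertex $v$ of $\Gamma\subseteq\Delta(\mathcal A)$ is certainly shedding if every facet of $\Gamma-v$ is a facet of $\Delta(\mathcal A)$. We always check the shedding condition in this way.

**Proposition 4.1.** *For every $\mathcal H$-convex $\psi$ there is a generic linear form $f$ with $\Delta(\mathcal A)[\psi]\rightsquigarrow\Delta(\mathcal A)[f]$.*

*Proof.* Choose a linear form $\ell\le\psi$. Then replace $\psi$ by $\psi+\varepsilon\varphi$ for small $\varepsilon>0$. This does not change $\Delta(\mathcal A)[\psi]$, and now $\psi(u)\ne0$ and $\ell(u)<\psi(u)$ at every vertex $u$.

Perturb $\ell$ to a generic form $f$ that still satisfies $f<\psi$ at all vertices and takes distinct values at the points $u/\psi(u)$ with $\psi(u)>0$. For $t\ge0$, put
$$\Gamma_t=\Delta(\mathcal A)[\psi+tf].$$
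A vertex of $\Delta(\mathcal A)$ with $\psi(u)<0$ has $f(u)<0$, so it is never present. A vertex with $f(u)>0$ is always present. Any other vertex is present exactly when $t\le t_u=-\psi(u)/f(u)$, and the numbers $t_u$ are distinct.

Thus, as $t$ increases, we pass from $\Delta(\mathcal A)[\psi]$ to $\Delta(\mathcal A)[f]$ by deleting one vertex at a time. Each $\psi+tf$ is $\mathcal H$-convex. Lemma 3.2 gives the shedding condition, and Lemma 3.1 gives the links. ∎

For $H\in\mathcal H$, put $\mathcal A_{\subseteq H}=\{X\in\mathcal A:X\subseteq H\}$. Call $H$ a **shedding hyperplane** for $\mathcal A$ if $\mathcal A_{\subseteq H}\ne\mathcal A$ and, for every $X\in\mathcal A$, the flat $X\cap H$ lies in a member of $\mathcal A_{\subseteq H}$.

**Proposition 4.2.** *If $H$ is a shedding hyperplane for $\mathcal A$ and $f$ is a generic linear form, then $\Delta(\mathcal A)[f]\rightsquigarrow\Delta(\mathcal A_{\subseteq H})[f]$.*

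*Proof.* Let $\alpha=\alpha_H$. Perturb $f$, without changing its sign at any vertex, so that it takes distinct values at the points $u/|\alpha(u)|$ for vertices $u\notin H$. For $t\ge0$, let $\Gamma_t$ be the induced subcomplex of $\Delta(\mathcal A)$ on the vertices satisfying
$$f(u)\ge t\,|\alpha(u)|.$$
Then $\Gamma_0=\Delta(\mathcal A)[f]$, and the vertices outside $H$ disappear one at a time. Since $H$ is shedding, the faces of $\Delta(\mathcal A)$ contained in $H$ are exactly those of $\Delta(\mathcal A_{\subseteq H})$. So $\Gamma_t=\Delta(\mathcal A_{\subseteq H})[f]$ for large $t$.

Let $v\notin H$ be a vertex of $\Gamma_t$, and choose the sign of $\alpha$ so that $\alpha(v)>0$. By (F1), $\alpha\ge0$ on every face containing $v$. Therefore $\Gamma_t$ and $\Delta(\mathcal A)[f-t\alpha]$ have the same faces containing $v$. By Lemma 3.1, the link of $v$ has the required form. By Lemma 3.2, each facet of $\Gamma_t$ containing $v$ is a facet of $\Delta(\mathcal A)$.

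A facet of $\Gamma_t$ contained in $H$ is a facet of $\Delta(\mathcal A_{\subseteq H})[f]$. By Lemma 3.2 and (F2), it too is a facet of $\Delta(\mathcal A)$. This holds for all $t$, so every deleted vertex is shedding. ∎

## 5. Hemisphere complexes

We now prove that $\Delta_{\mathcal H}[f]$ is vertex decomposable when $\mathcal H$ is tame and $f$ is generic.

**Lemma 5.1.** *The classes of non-obtuse arrangements and of tame arrangements are closed under restriction to flats and under localization at vertices.*

*Proof.* Let $\mathcal H$ be non-obtuse. Identify $V/\mathbb Rv$ with $v^\perp$. The inward normals of a chamber of $\mathcal H_v$ then form a subset of those of a chamber of $\mathcal H$, so $\mathcal H_v$ is non-obtuse.

For restrictions, it suffices to treat a hyperplane $H\in\mathcal H$. A chamber of $\mathcal H^H$ is a codimension-one face of a chamber with inward unit normals $a_1,\dots,a_n$, where $H=a_1^\perp$. Its inward normals in $H$ are $a_i'=a_i-\langle a_i,a_1\rangle a_1$ for $i>1$. For $i\neq j$,
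$$\langle a_i',a_j'\rangle=\langle a_i,a_j\rangle-\langle a_i,a_1\rangle\langle a_j,a_1\rangle\le0.$$

The tame case follows, because both operations act factor by factor on a product and do not increase rank. ∎

For the next three results, let $\mathcal H$ be non-obtuse for a fixed inner product. Let $\Phi$ be the set of unit normals, of both signs, to its hyperplanes. For $P\subseteq\Phi$, put
$$K(P)=\{x\in V:\langle b,x\rangle\ge0\text{ for all }b\in P\}.$$
We will shrink the hemisphere complex to one chamber by adding normals to $P$ one at a time.

The calculation in the next lemma is the classical one showing that the Gram matrix of a basis with pairwise nonpositive inner products has a nonnegative inverse. Compare the use of dihedral angles in [EMR].

**Lemma 5.2.** *Let $G\subseteq K(P)$ be a face, and let $y\in V$ satisfy*

- *$\langle y,u\rangle\ge0$ for every vertex $u$ of $G$, and*
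- *$\langle y,b\rangle>0$ for every $b\in P$ orthogonal to $G$.*

*Then $G$ lies in a chamber $C\subseteq K(P)$ on which $\langle y,\cdot\rangle\ge0$.*

*Proof.* Let $p$ be the sum of the vertices of $G$. There are finitely many chambers, and they are closed and convex. So some chamber $C$ contains $p+\varepsilon y$ for all small $\varepsilon\ge0$. Since $p\in C$, we have $G\subseteq C$. For small $\varepsilon>0$ we have $\langle b,p+\varepsilon y\rangle>0$ for every $b\in P$, so $C\subseteq K(P)$.

Let $(a_u)_{u\in C}$ be the basis of $V$ dual to the vertices of $C$. These vectors are inward normals, so $\langle a_u,a_w\rangle\le0$ for $u\ne w$. If $u\in C\setminus G$, then $\langle a_u,p\rangle=0$, and hence $\langle a_u,y\rangle\ge0$.

Write $y=\sum_{u\in C}y_ua_u$, where $y_u=\langle y,u\rangle$. Let $N=\{u\in C:y_u<0\}$, a subset of $C\setminus G$, and put $q=\sum_{u\in N}y_ua_u$. Then
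$$\langle y,q\rangle=\sum_{u\in N}y_u\langle y,a_u\rangle\le0,
\qquad
\langle y-q,q\rangle=\sum_{w\notin N,\ u\in N}y_wy_u\langle a_w,a_u\rangle\ge0.$$
Subtracting gives $\langle q,q\rangle\le0$. Thus $q=0$ and $N$ is empty. ∎

The next lemma chooses the normal to be added.

**Lemma 5.3.** *Let $z$ lie on no hyperplane of $\mathcal H$, put $\Phi^+=\{a\in\Phi:\langle a,z\rangle>0\}$, and let $P\subsetneq\Phi^+$. There is $a\in\Phi^+\setminus P$ such that, for all $v\in K(P)$ and $b\in P$,*
$$\langle a,v\rangle<0\ \text{ and }\ \langle b,v\rangle=0\quad\Longrightarrow\quad\langle a,b\rangle\ge0.\tag{$*$}$$

*Proof.* For $c\in\Phi^+$, put $D_c=\{x\in K(P):\langle c,x\rangle<0\}$. Choose $a\in\Phi^+\setminus P$ with $D_a$ minimal under inclusion. Suppose that $v$ and $b$ violate $(*)$, so that $\langle a,b\rangle<0$. As distinct elements of $\Phi^+$, the vectors $a,b$ are linearly independent. Put
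$$Y=a^\perp\cap b^\perp,\qquad W=\{x:\langle a,x\rangle\le0\le\langle b,x\rangle\}.$$

Some hyperplane of $\mathcal H$ containing $Y$ meets the interior of $W$. Otherwise, near a general point of $Y$, the wedge $W$ would coincide with a chamber. That chamber would have inward normals $-a$ and $b$, whose inner product is positive.

This hyperplane has a unit normal $c=\lambda a+\mu b$ with $\lambda,\mu>0$. Then $c\in\Phi^+$. Also $\langle c,v\rangle<0$, so $c\notin P$. Since $\langle b,\cdot\rangle\ge0$ on $K(P)$, we have $D_c\subseteq D_a$.

The open segment from $z$ to $v$ lies in $K(P)$ and contains a point $x$ with $\langle c,x\rangle=0$. There $\langle b,x\rangle>0$, and so $\langle a,x\rangle<0$. Thus $x\in D_a\setminus D_c$, contradicting minimality. ∎

**Proposition 5.4.** *Let $P\subseteq\Phi$ and $z\in V$. Suppose that $\langle z,b\rangle>0$ for all $b\in P$ and that $\langle z,u\rangle\neq0$ for all vertices $u$. Let $\Gamma(P,z)$ be the induced subcomplex of $\Delta_{\mathcal H}$ on the vertices $u\in K(P)$ with $\langle z,u\rangle>0$. Then $\Gamma(P,z)$ is pure of dimension $n-1$ and vertex decomposable.*

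*Proof.* Purity is Lemma 5.2 with $y=z$. For vertex decomposability we induct on $n$, and for fixed $n$ on $|\mathcal H|-|P|$. The case $n=0$ is trivial.

A small perturbation of $z$ preserves both the hypotheses and the complex. We may therefore assume that $z$ lies on no hyperplane of $\mathcal H$, and that for each $a\in\Phi$ the ratios $\langle z,u\rangle/|\langle a,u\rangle|$, over vertices $u\notin a^\perp$, are distinct.

If $P=\Phi^+$, then $K(P)$ is a chamber and $\Gamma(P,z)$ is a simplex. Otherwise choose $a$ by Lemma 5.3. For $t\ge0$, let $\Gamma_t$ be the induced subcomplex on the vertices $u\in K(P)$ satisfying
$$\langle z,u\rangle+t\min\{0,\langle a,u\rangle\}\ge0.\tag{$**$}$$
Then $\Gamma_0=\Gamma(P,z)$, and vertices disappear one at a time as $t$ increases. For large $t$ we reach $\Gamma(P\cup\{a\},z)$, which is vertex decomposable by induction. It remains to check the shedding condition and the links.

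*Shedding.* We show that every face $G$ of every $\Gamma_t$ lies in a chamber belonging to $\Gamma_t$. If $\langle a,\cdot\rangle\ge0$ on $G$, this follows from the purity of $\Gamma(P\cup\{a\},z)\subseteq\Gamma_t$.

Otherwise $G$ has a vertex $v$ with $\langle a,v\rangle<0$. Put $y=z+ta$. By (F1), for $v$ and all its neighbors, condition $(**)$ reads $\langle y,u\rangle\ge0$. By $(*)$,
$$\langle y,b\rangle\ge\langle z,b\rangle>0\qquad\text{for all }b\in P\cap v^\perp.\tag{$***$}$$
Lemma 5.2 now gives the required chamber.

*Links.* Let $v$ be a vertex that disappears, and let $t$ be the last time it is present. Then $\langle a,v\rangle<0$, and $y=z+ta$ lies in $v^\perp$. Identify $V/\mathbb Rv$ with $v^\perp$.

Let $u$ be a neighbor of $v$ in $\Delta_{\mathcal H}$. Then $\langle y,\bar u\rangle=\langle y,u\rangle$, and this number is nonzero. Indeed, if $\langle a,u\rangle=0$ it equals $\langle z,u\rangle$, and if $\langle a,u\rangle<0$ it is nonzero because the ratios are distinct.

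For $b\in P\setminus v^\perp$ we have $\langle b,v\rangle>0$, so $\langle b,u\rangle\ge0$ by (F1). Hence $u\in K(P)$ if and only if $\langle b,\bar u\rangle\geq 0$ for all $b\in P\cap v^\perp$.

The link of $v$ in $\Gamma_t$ is therefore the complex $\Gamma(P\cap v^\perp,y)$ of the non-obtuse arrangement $\mathcal H_v$. By $(***)$, the hypotheses of the proposition hold for it. It is vertex decomposable by induction on $n$. ∎

**Proposition 5.5.** *If $\mathcal H$ is tame and $f$ is a generic linear form, then $\Delta_{\mathcal H}[f]$ is vertex decomposable.*

*Proof.* For a product of arrangements, $\Delta_{\mathcal H}[f]$ is the join of the corresponding complexes of the factors. So we may assume that $\mathcal H$ is non-obtuse or that $1\le n\le3$. The non-obtuse case is Proposition 5.4 with $P=\varnothing$. For $n=1$ the complex is a point, and for $n=2$ it is a path.

Let $n=3$. By Lemma 3.1, each vertex link has the form $\Delta_{\mathcal H_v}[\theta]$, where $\Delta_{\mathcal H_v}$ is a cycle. The set $\{\theta<0\}$ is a convex cone, possibly empty, so the vertices removed from the cycle are consecutive. By Lemma 3.2, the link is thus a cycle or a path with at least one edge.

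Hence $\Delta_{\mathcal H}[f]$ is a compact surface, possibly with boundary. It is contractible by Lemma 3.3, so it is a disk. Every triangulated disk is vertex decomposable [PB, §3.1]. ∎

## 6. Decomposable subspace arrangements

**Definition 6.1.** An embedded arrangement $\mathcal A$ is **decomposable** if $|\mathcal A|=1$, or if both of the following hold:

- $\mathcal A$ has a shedding hyperplane $H$ such that $\mathcal A_{\subseteq H}$ is decomposable;
- $\mathcal A_v$ is decomposable for every vertex $v$ of $\Delta(\mathcal A)$.

The recursion is on $n$ and then on $|\mathcal A|$. The second condition also holds when $|\mathcal A|=1$.

**Theorem 6.2.** *Let $\mathcal A$ be a decomposable arrangement embedded in a simplicial arrangement $\mathcal H$, and let $\psi$ be $\mathcal H$-convex.*

1. *If $\mathcal H^X$ is tame for every $X\in\mathcal A$, then $\Delta(\mathcal A)[\psi]$ is vertex decomposable.*
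2. *If all members of $\mathcal A$ have dimension $d$, then $\Delta(\mathcal A)[\psi]$ is Cohen–Macaulay of dimension $d-1$ over every field.*

*Proof.* We induct on $n$ and then on $|\mathcal A|$. The case $\mathcal A=\{\{0\}\}$, which includes $n=0$, is trivial.

(1) The hypothesis passes to $\mathcal A_{\subseteq H}$. It passes to $\mathcal A_v$ by Lemma 5.1, since $(\mathcal H_v)^{X/\mathbb Rv}=(\mathcal H^X)_v$. By induction, all complexes $\Delta(\mathcal A_v)[\theta]$ are vertex decomposable. So if $\Gamma\rightsquigarrow\Gamma'$ and $\Gamma'$ is vertex decomposable, then so is $\Gamma$.

By Proposition 4.1, it suffices to treat $\Delta(\mathcal A)[f]$ with $f$ generic and linear. If $\mathcal A=\{X\}$, apply Proposition 5.5 to $\mathcal H^X$. Otherwise apply Proposition 4.2 and the induction hypothesis for $\mathcal A_{\subseteq H}$.

(2) By induction, all complexes $\Delta(\mathcal A_v)[\theta]$ are Cohen–Macaulay of dimension $d-2$. A union of two Cohen–Macaulay complexes of dimension $d-1$ is Cohen–Macaulay if their intersection is Cohen–Macaulay of dimension $d-2$. Apply this to the deletion and the closed star of a vertex. It shows that if $\Gamma\rightsquigarrow\Gamma'$ and $\Gamma'$ is Cohen–Macaulay of dimension $d-1$, then so is $\Gamma$.

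As in (1), we are reduced to $\Delta(\{X\})[f]$. This complex is pure of dimension $d-1$ by Lemma 3.2 and contractible by Lemma 3.3. Its vertex links are Cohen–Macaulay by Lemma 3.1 and induction. Reisner's criterion completes the proof. ∎

**Lemma 6.3.** *The arrangement $\mathcal B^{(k)}$ is decomposable.*

*Proof.* We prove more generally that $\mathcal A=\{X\in\mathcal B^{(k)}:X\subseteq Y\}$ is decomposable for every flat $Y$ of $\mathcal B$ of codimension at most $k$. Induct on $n$ and then on $|\mathcal A|$.

Each $\mathcal A_v$ has the same form, for the hyperplanes of $\mathcal B$ through $v$ and the flat $Y/\mathbb Rv$. So it is decomposable.

If $|\mathcal A|\ge2$, choose $H\in\mathcal B$ containing some but not all members of $\mathcal A$. Then $Y\cap H$ has codimension at most $k$, and $\mathcal A_{\subseteq H}$ is the arrangement associated with $Y\cap H$. It is decomposable by induction.

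If $X\in\mathcal A$ is not contained in $H$, then $X\cap H$ has codimension $k+1$. The lattice of flats of $\mathcal B$ is graded by codimension, so some member of $\mathcal B^{(k)}$ lies between $X\cap H$ and $Y\cap H$. Thus $H$ is a shedding hyperplane. ∎

Under either hypothesis of Theorem A(1), the restriction $\mathcal H^X$ is tame for every $X\in\mathcal B^{(k)}$. Hence Lemma 3.2, Theorem 6.2 and Lemma 6.3 prove all of Theorem A except the shellability assertion in part 2. That is proved in Section 7.

**Example 6.4.** Let $H_1,\dots,H_m\in\mathcal H$ have linearly independent defining forms. Let $\Sigma$ be a simplicial complex with vertices in $\{1,\dots,m\}$, not necessarily pure. Put
$$X_\sigma=\bigcap_{i\notin\sigma}H_i,\qquad \mathcal A_\Sigma=\{X_\sigma:\sigma\text{ a facet of }\Sigma\}.$$
If $\Sigma$ is vertex decomposable, then $\mathcal A_\Sigma$ is decomposable.

Indeed, a simplex gives a single flat. If $i$ is a shedding vertex of $\Sigma$, the identity $X_\sigma\cap H_i=X_{\sigma\setminus\{i\}}$ shows that $H_i$ is a shedding hyperplane, with $(\mathcal A_\Sigma)_{\subseteq H_i}=\mathcal A_{\Sigma-i}$. The localization at $v$ is the arrangement associated with the link in $\Sigma$ of the face $\{j:v\notin H_j\}$. The claim follows by induction.

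If $\mathcal H$ is the coordinate arrangement, every embedded arrangement has the form $\mathcal A_\Sigma$, and $\Delta(\mathcal A_\Sigma)[x_1+\dots+x_n]\cong\Sigma$. In that case decomposability is therefore necessary as well as sufficient for all the complexes $\Delta(\mathcal A)[\psi]$ to be vertex decomposable.

## 7. Shellability in every codimension

Here $\mathcal H$ is any simplicial arrangement. We combine a lexicographic order on flats with Hultman's attachment argument [Hu].

We use two standard facts. First, an ordering of facets is a shelling if and only if, for each facet, its faces lying in no earlier facet have a unique minimal member. Second, fix a base chamber $B$ and partially order the chambers by inclusion of the sets of hyperplanes separating them from $B$. Every linear extension of this order is a shelling [BLSWZ, 4.3.3].

**Ordering the flats.** Order $\mathcal B$ linearly, and put $S(X)=\{H\in\mathcal B:X\subseteq H\}$. For distinct $X,X'\in\mathcal B^{(k)}$, write $X'\prec X$ if the least element of the symmetric difference of $S(X)$ and $S(X')$ belongs to $S(X')$. This is a total order.

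Suppose $X'\prec X$, and let $H$ be that least element. Let $Y$ be the intersection of the members of $S(X)$ that precede $H$. Then $Y$ contains both $X$ and $X'$. So there is a flat $Z$ of $\mathcal B$, of codimension $k-1$, with $X\subset Z\subseteq Y$.

Put $X''=Z\cap H$. Since $X\not\subseteq H$, this flat has codimension $k$. The set $S(X'')$ contains $H$ and all earlier members of $S(X)$, so $X''\prec X$. Moreover,
$$X'\cap X\subseteq H\cap X=X''\cap X.$$
It follows that for each $X$ other than the first, $X\cap\bigcup_{X'\prec X}X'$ is the union of a nonempty set $\mathcal D_X\subseteq\mathcal H^X$ of hyperplanes of $X$.

**Ordering the facets.** Start with a shelling of the chambers of the first flat. Treat each later flat $X$ in turn, taking the closed regions $R$ of $\mathcal D_X$ in any order.

Given $R$, choose a chamber $B$ of $\mathcal H^X$ with $-B\subseteq R$. The chambers in $R$ are those separated from $B$ by every member of $\mathcal D_X$, so they form an upper set. Hence $\Delta_{\mathcal H^X}$ has a shelling that ends with the chambers in $R$. Append those chambers to our list in that order.

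For a face $G\subseteq R$, the following are equivalent:

- $G$ lies in a chamber of $\mathcal H^X$ not contained in $R$;
- $G$ lies in a member of $\mathcal D_X$;
- $G$ lies in a flat $X'\prec X$.

So each chamber in $R$ has the same new faces in our list as in the chosen shelling of $\Delta_{\mathcal H^X}$. Our list is therefore a shelling. This completes the proof of Theorem A. ∎

## 8. Applications

*Proof of Corollary B.* (1) For coloring complexes and signed graphs, apply Theorem A with $k=1$ and $\psi=0$ to the Coxeter arrangements of types $A$ and $B$.

For a graph on $\{1,\dots,m\}$, work in the space $x_1+\dots+x_m=0$. The unipolar complex at $i$ is the part of the coloring complex $\Delta$ on which $x_i\ge x_j$ for all $j$ [HS]. A vertex of the braid arrangement has exactly two distinct coordinate values, one positive and one negative. So the unipolar complex is $\Delta[x_i]$, and Theorem A applies.

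(2) Let $G$ be a face and let $p$ be the sum of its vertices. Put
$$\ell=\sum_{H\in\mathcal H}\operatorname{sign}(\alpha_H(p))\,\alpha_H.$$
Then $\ell\le\varphi$. Equality holds at a vertex $u$ exactly when every nonzero $\alpha_H(u)$ has the sign of $\alpha_H(p)$, that is, when $u\in G$. For small $\varepsilon>0$, the $\mathcal H$-convex function $(1-\varepsilon)\varphi-\ell$ is therefore negative at the vertices of $G$ and at no others. Apply Theorem A.

(3) Take $k=0$ and $\psi$ linear in Theorem A. ∎

For a graph, the faces of $\Delta(\mathcal B^{(k)})$ are the ordered partitions of its vertex set for which the edges lying inside blocks include a forest with $k$ edges. By Theorem A, all of these higher coloring complexes are vertex decomposable.

Finally, consider a hypergraph on $\{1,\dots,m\}$ whose edges form a nonempty antichain of sets of size at least two. Its coloring complex consists of the ordered partitions in which some block contains an edge. If some edge has more than two elements, this complex can be Cohen–Macaulay only when the edges pairwise intersect [BDK].

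**Corollary 8.1.** *Suppose that the edges pairwise intersect and that their complements are the facets of a vertex decomposable complex $\Sigma$. Then the coloring complex of the hypergraph is vertex decomposable.*

*Proof.* In each face, exactly one block contains an edge. Add a new element $0$ to that block. This identifies the coloring complex with $\Delta(\mathcal A_\Sigma)$ in the braid arrangement on $\{0,1,\dots,m\}$, where $H_i=\{x_i=x_0\}$. Apply Example 6.4 and Theorem 6.2. ∎

For the complete $r$-uniform hypergraph with $m<2r$, the complex $\Sigma$ is a skeleton of a simplex, which is vertex decomposable [PB]. So Corollary 8.1 strengthens Rundell's shellability theorem.
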